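\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bsalpha}{\boldsymbol{\alpha}}
\newcommand{\bsf}{\boldsymbol{f}}
\newcommand{\bsr}{\boldsymbol{r}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsone}{\boldsymbol{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the metrical lower bound on the discrepancy of digital Kronecker-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larcher and Pillichshammer showed that almost every $s$-dimensional digital Kronecker-sequence over $\ZZ_q$ has star discrepancy $D_N^\ast \ge c(q,s)(\log N)^s\log\log N$ for infinitely many $N$. We give a short proof which needs only linear algebra and Chebyshev's inequality. It uses no Walsh functions, no results from diophantine approximation and no counting of coprime polynomials, and it is the same in every dimension $s\ge1$.
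\end{abstract}

\section{Introduction and statement of the result}

The multiples of a vector $\bsalpha\in\RR^s$, reduced modulo one, form the classical {\it Kronecker-sequence} $(\{n\bsalpha\})_{n\ge0}$. How evenly such a sequence fills the unit cube is measured by its star discrepancy, which we use without normalization. We write $\NN=\{1,2,\ldots\}$ and $\NN_0=\NN\cup\{0\}$.

\begin{definition}[star discrepancy]
For a sequence $\cS=(\bsx_n)_{n\ge0}$ in the $s$-dimensional unit cube and for $N\in\NN$ put
$$D_N^\ast(\cS)=\sup_B\big|\#\{0\le n<N : \bsx_n\in B\}-N\vol(B)\big|,$$
where $B$ runs through the {\it anchored boxes} $\prod_{j=1}^s[0,y_j)$ with $0\le y_j\le1$.
\end{definition}

Beck~\cite{beck} determined the size of $D_N^\ast$ for a typical Kronecker-sequence. If $\varphi$ is positive and increasing, then the bound $D_N^\ast=O((\log N)^s\varphi(\log\log N))$ holds for almost all $\bsalpha$ exactly when $\sum_n 1/\varphi(n)$ converges.

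We are concerned with the counterpart of these sequences over a finite field, which goes back to Niederreiter~\cite{niesiam} and to Larcher and Niederreiter~\cite{LN93}. Fix a prime $q$ and let $\ZZ_q=\{0,\ldots,q-1\}$ be the field with $q$ elements. Let $\Omega$ be the set of all tuples $\bsf=(f_1,\ldots,f_s)$ of formal Laurent series
$$f_j=\sum_{u=1}^\infty f_{j,u}x^{-u},\qquad f_{j,u}\in\ZZ_q .$$
An integer $n=n_0+n_1q+\cdots+n_dq^d$, written in base $q$, is identified with the polynomial $n_0+n_1x+\cdots+n_dx^d\in\ZZ_q[x]$. With $[g]_u$ denoting the coefficient of $x^{-u}$ in a series $g$, the {\it digital Kronecker-sequence} $\cS(\bsf)$ consists of the points
$$\bsx_n=\Big(\sum_{u=1}^\infty [nf_1]_u\,q^{-u},\ldots,\sum_{u=1}^\infty [nf_s]_u\,q^{-u}\Big),\qquad n\in\NN_0 .$$
Metrical statements refer to the Haar probability measure $\mu_s$ on $\Omega$. Under this measure the coefficients $f_{j,u}$ are independent and uniformly distributed on $\ZZ_q$.

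The following upper bound is from \cite{L95}. We quote it only for comparison.

\begin{theorem}[Larcher, 1995]\label{th0}
Let $s\in\NN$, let $q$ be prime and let $\varepsilon>0$. Then $D_N^\ast(\cS(\bsf))=O((\log N)^s(\log\log N)^{2+\varepsilon})$ for $\mu_s$-almost all $\bsf\in\Omega$.
\end{theorem}

In the other direction, Roth's theorem~\cite{roth} gives every sequence a star discrepancy of order at least $(\log N)^{s/2}$ for infinitely many $N$. For typical digital Kronecker-sequences, Larcher and Pillichshammer~\cite{LP14} showed that the exponent $s$ in Theorem~\ref{th0} is the true one. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Larcher and Pillichshammer, 2014]\label{th1}
Let $s\in\NN$ and let $q$ be prime. There is a constant $c(q,s)>0$ such that $\mu_s$-almost all $\bsf\in\Omega$ satisfy
$$D_N^\ast(\cS(\bsf))\ge c(q,s)(\log N)^s\log\log N\quad\mbox{for infinitely many }N\in\NN.$$
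\end{theorem}

The proof in \cite{LP14} follows Beck's method. It expands the local discrepancy in a Walsh series and looks for coprime polynomials $k_1,\ldots,k_s$ for which $k_1f_1+\cdots+k_sf_s$ has a very small fractional part. The admissible tuples are counted by M\"obius inversion, and a second metrical lemma ensures that the resulting large term is not cancelled by its neighbours.

We work with the points themselves. Take a $q$-adic box at the origin and {\it wait until the sequence has visited it $q^t$ times}. With probability exactly $q^{-t}$, all these visits obey a certain linear equation in their digits. Part of the box is then still empty, which forces a discrepancy of order $q^t$. The events belonging to two boxes are independent, apart from a few pairs that are easy to control, and Chebyshev's inequality finishes the proof.

Several ingredients have precedents. That a linear relation among digits produces an empty box is a standard observation for digital nets, see \cite[Chapter~4]{niesiam}. For $s=1$ our events are essentially runs of zeros in the coin-tossing description of the Berlekamp--Massey algorithm, see Niederreiter~\cite{nie88} and Vielhaber~\cite{viel}. A related law for common denominators of several series is due to Kwon~\cite{kwon}. The orthogonality in Lemma~\ref{le2} rests on the same principle as that of the test functions in \cite{roth}, and the variance proof of the Borel--Cantelli lemma is that of Erd\H{o}s and R\'enyi~\cite{ER}. No result from these works is assumed below.

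Section~\ref{aux} introduces the events and proves two lemmas about them. Theorem~\ref{th1} is deduced in Section~\ref{proofthm}.

\section{Auxiliary results}\label{aux}

For $n=n_0+n_1x+\cdots+n_dx^d$ and $u\in\NN$ we have
\begin{equation}\label{digit}
[nf_j]_u=n_0f_{j,u}+n_1f_{j,u+1}+\cdots+n_df_{j,u+d}.
\end{equation}
For $\bsr=(r_1,\ldots,r_s)\in\NN_0^s$ write $|\bsr|=r_1+\cdots+r_s$, and let $\bsone=(1,\ldots,1)$. Given $\bsf$, consider the $\ZZ_q$-vector space
$$V_{\bsr}=\{n\in\ZZ_q[x] : [nf_j]_u=0\ \mbox{ for all } 1\le j\le s,\ 1\le u\le r_j\}.$$
Let $d_1(\bsr)<d_2(\bsr)<\cdots$ be the degrees which occur among its nonzero elements. Put $V_{\bsr,0}=\{0\}$ and
$$V_{\bsr,t}=\{n\in V_{\bsr} : \deg n\le d_t(\bsr)\}\qquad\mbox{for }t\in\NN .$$
Choosing one element of each occurring degree gives a basis, so $\dim V_{\bsr,t}=t$. As $V_{\bsr}$ is defined by $|\bsr|$ linear equations, its elements of degree less than $|\bsr|+t$ form a space of dimension at least $t$. Hence
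\begin{equation}\label{deg}
t\le d_t(\bsr)+1\le|\bsr|+t .
\end{equation}

\begin{definition}
For $\bsr\in\NN_0^s$ let $L_{\bsr}:\ZZ_q[x]\to\ZZ_q$ be the linear form
$$L_{\bsr}(n)=[nf_1]_{r_1+1}+\cdots+[nf_s]_{r_s+1},$$
and for $t\in\NN_0$ let
$$A(\bsr,t)=\{\bsf\in\Omega : L_{\bsr}\mbox{ vanishes on }V_{\bsr,t}\}.$$
\end{definition}

Thus $\Omega=A(\bsr,0)\supseteq A(\bsr,1)\supseteq\cdots$. We first show that these events force a large discrepancy.

\begin{lemma}\label{le1}
Let $t\in\NN$ and $\bsf\in A(\bsr,t)$, and suppose that no $f_j$ is a rational function. Then there is an $N$ with $q^t\le N\le q^{|\bsr|+t}$ and
$$D_N^\ast(\cS(\bsf))\ge\frac{q^t}{2q^s+1}.$$
\end{lemma}

\begin{proof}
For $n\ne0$ the series $nf_j$ is not rational, so its coefficients are not eventually equal to $q-1$. Hence, for every $n$, the $[nf_j]_u$ are the usual base $q$ digits of the $j$th coordinate of $\bsx_n$. Take $N=q^{d_t(\bsr)+1}$, which lies in the stated range by \eqref{deg}, and consider the boxes
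$$U=\prod_{j=1}^s[0,q^{-r_j})\quad\supseteq\quad U'=[q^{-r_1-1},2q^{-r_1-1})\times\prod_{j=2}^s[0,q^{-r_j-1}).$$
The indices $n<N$ with $\bsx_n\in U$ are exactly the $q^t$ elements of $V_{\bsr,t}$. None of them has $\bsx_n\in U'$, since this would give $L_{\bsr}(n)=1$. As $U'$ is the difference of two nested anchored boxes, it follows that $N\vol(U')\le2D_N^\ast$. Therefore
\[
q^t\le N\vol(U)+D_N^\ast=q^sN\vol(U')+D_N^\ast\le(2q^s+1)D_N^\ast.\qedhere
\]
\end{proof}

From now on $\chi(E)$ denotes the indicator of an event $E$, and $\EE$ denotes the mean with respect to $\mu_s$.

\begin{lemma}\label{le2}
Let $\bsr,\bsr'\in\NN_0^s$ with $|\bsr|\le|\bsr'|$, and let $t,t'\in\NN_0$.
\begin{enumerate}
\item[(a)] We have $\mu_s(A(\bsr,t))=q^{-t}$.
\item[(b)] The events $A(\bsr,t)$ and $A(\bsr',t')$ are independent, except possibly when $\bsr'=\bsr+h\bsone$ with an integer $0\le h<t$.
\end{enumerate}
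\end{lemma}

\begin{proof}
For $i\in\NN$ and $d\in\NN_0$ put
$$X_{\bsr,i,d}=\chi(d_i(\bsr)=d)\,\Big(q^i\chi(A(\bsr,i))-q^{i-1}\chi(A(\bsr,i-1))\Big).$$
Summing over $d$ and telescoping in $i$ gives
\begin{equation}\label{tel}
q^t\chi(A(\bsr,t))-1=\sum_{i=1}^t\sum_{d\ge0}X_{\bsr,i,d},
\end{equation}
and this sum is finite by \eqref{deg}.

Fix the coefficients $f_{j,u}$ with $1\le j\le s$ and $u\le r_j+d$. By \eqref{digit} they determine which polynomials of degree at most $d$ lie in $V_{\bsr}$, and they determine $L_{\bsr}(n)$ for $\deg n<d$. So they decide whether both $d_i(\bsr)=d$ and $\bsf\in A(\bsr,i-1)$ hold. If not, then $X_{\bsr,i,d}=0$. If so, pick a monic $n\in V_{\bsr}$ of degree $d$. Together with $V_{\bsr,i-1}$ it spans $V_{\bsr,i}$, so $\bsf\in A(\bsr,i)$ if and only if $L_{\bsr}(n)=0$. By \eqref{digit} this means that
$$X_{\bsr,i,d}=q^i\,\chi(f_{1,r_1+d+1}+\cdots+f_{s,r_s+d+1}=b)-q^{i-1},$$
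where $b\in\ZZ_q$ depends only on the fixed coefficients. In both cases we find:
\begin{itemize}
\item[$(\ast)$] $X_{\bsr,i,d}$ depends only on the $f_{j,u}$ with $u\le r_j+d+1$, and for each $j$ its average over the single coefficient $f_{j,r_j+d+1}$ is zero.
\end{itemize}
In particular $\EE X_{\bsr,i,d}=0$, and (a) follows from \eqref{tel}.

For (b), assume that we are not in the exceptional case. By (a) and \eqref{tel} it suffices to show that $\EE(XX')=0$ whenever $X=X_{\bsr,i,d}$ with $i\le t$ and $X'=X_{\bsr',i',d'}$.

If $r_j+d>r_j'+d'$ for some $j$, then by $(\ast)$ the function $X'$ does not depend on $f_{j,r_j+d+1}$, and averaging over this coefficient gives $\EE(XX')=0$. The case $r_j+d<r_j'+d'$ is symmetric.

Otherwise $\bsr'=\bsr+h\bsone$ with $h=d-d'$. Here $h\ge0$ because $|\bsr|\le|\bsr'|$, so $h\ge t\ge i$ by assumption. Let $\bsf$ be such that $X'\ne0$. Then $V_{\bsr'}$ contains a polynomial $n$ of degree $d'$. Since $[x^anf_j]_u=[nf_j]_{u+a}$, the polynomials $n,xn,\ldots,x^{h-1}n$ lie in $V_{\bsr}$. They have $h\ge i$ different degrees, all less than $d$. Hence $d_i(\bsr)<d$ and $X=0$. So in this case $XX'$ vanishes identically.
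\end{proof}

\section{The proof of Theorem~\ref{th1}}\label{proofthm}

For $\bsr\in\NN_0^s$ with $|\bsr|\ge3$ put
$$t_{\bsr}=\big\lceil\log_q(|\bsr|^s\log|\bsr|)\big\rceil\qquad\mbox{and}\qquad A_{\bsr}=A(\bsr,t_{\bsr}).$$
For integers $M\ge K\ge3$ let $Z=\sum_{K\le|\bsr|\le M}\chi(A_{\bsr})$. There are $\binom{R+s-1}{s-1}\ge R^{s-1}/(s-1)!$ vectors $\bsr$ with $|\bsr|=R$, so Lemma~\ref{le2}(a) gives
\begin{equation}\label{mean}
\EE Z\ge\frac{1}{q\,(s-1)!}\sum_{R=K}^M\frac1{R\log R}\longrightarrow\infty\qquad\mbox{as }M\to\infty.
\end{equation}

Let $|\bsr|\le|\bsr'|$. By Lemma~\ref{le2}(b), the covariance of $\chi(A_{\bsr})$ and $\chi(A_{\bsr'})$ is zero unless $\bsr'=\bsr+h\bsone$ with $0\le h<t_{\bsr}$. In that case $A_{\bsr}\subseteq A(\bsr,h)$, and the same lemma with $t=h$ shows that $A(\bsr,h)$ is independent of $A_{\bsr'}$. The covariance is then at most
$$\mu_s(A_{\bsr}\cap A_{\bsr'})\le\mu_s(A(\bsr,h)\cap A_{\bsr'})=q^{-h}\mu_s(A_{\bsr'}).$$
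Since $\bsr'$ and $h$ determine $\bsr$, we obtain
$$\Var Z\le2\sum_{K\le|\bsr'|\le M}\mu_s(A_{\bsr'})\sum_{h=0}^\infty q^{-h}\le4\,\EE Z .$$
Chebyshev's inequality yields $\mu_s(Z=0)\le4/\EE Z$, which tends to $0$ as $M\to\infty$ by \eqref{mean}. As $K$ was arbitrary, almost every $\bsf$ belongs to $A_{\bsr}$ for infinitely many $\bsr$. Moreover, almost every $\bsf$ has no rational component, because there are only countably many rational functions.

Fix an $\bsf$ with both properties, let $\bsf\in A_{\bsr}$, and take $N$ from Lemma~\ref{le1}. If $|\bsr|$ is large, then $t_{\bsr}\le|\bsr|$ and $\log N\le2|\bsr|\log q\le|\bsr|^2$. Consequently
$$D_N^\ast(\cS(\bsf))\ge\frac{|\bsr|^s\log|\bsr|}{2q^s+1}\ge\frac{(\log N)^s\log\log N}{2\,(2\log q)^s\,(2q^s+1)} .$$
Since $N\ge q^{t_{\bsr}}\to\infty$ as $|\bsr|\to\infty$, this holds for infinitely many $N$. Theorem~\ref{th1} is proved.\qed

\begin{remark}
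The same proof gives the digital form of the divergence half of Beck's criterion: if $\varphi:[0,\infty)\to[1,\infty)$ is nondecreasing and $\sum_n1/\varphi(n)=\infty$, then
$$\limsup_{N\to\infty}\frac{D_N^\ast(\cS(\bsf))}{(\log N)^s\varphi(\log\log N)}=\infty\qquad\mbox{for $\mu_s$-almost all }\bsf.$$
Indeed, take $t_{\bsr}=\lceil\log_q(|\bsr|^s\varphi(2\log|\bsr|))\rceil$ and include in $Z$ only those $\bsr$ with $t_{\bsr}\le|\bsr|$. We still have $\EE Z\to\infty$, because $\sum_R1/(R\,\varphi(2\log R))$ diverges by the integral test, while the omitted events have total measure at most $\sum_{\bsr}q^{-|\bsr|}<\infty$. The argument above shows that the upper limit is almost surely at least $(2\log q)^{-s}(2q^s+1)^{-1}$. This constant does not depend on $\varphi$, so the claim follows on replacing $\varphi$ by $k\varphi$ for $k=1,2,\ldots$.
\end{remark}

\end{document}
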